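\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{pro}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{rem}[teo]{Remark}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\W{\Omega}
\def\La{\Lambda}
\def\la{\lambda}
\def\ep{\varepsilon}
\def\Var{\operatorname{Var}}

\begin{document}

\title{\textbf{Gabor orthonormal bases on the line without tiling}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We consider Gabor orthonormal bases of $L^2(\R)$ whose window has constant modulus on a set $\W$ of finite measure and vanishes elsewhere. We prove that $\W$ may fail both to tile the line and to be spectral. Such a window exists, with $|\W|$ prescribed, for every lattice of covolume one whose time shifts are dense. For all other lattices $\W$ must be a spectral tile. For suitable lattices the window can be made equal to the normalized characteristic function of $\W$ outside a set of arbitrarily small measure. We also give a necessary condition on arbitrary time-frequency sets for windows of bounded variation, and a union of three intervals that has a non-standard Gabor basis.

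\medskip
\noindent\textbf{Keywords:} Gabor bases; Tilings; Spectral sets; Fuglede--Gabor problem; Zak transform

\noindent\textbf{AMS Mathematics Subject Classification:} 42C15, 42C99, 52C22
\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about Gabor orthonormal bases of $L^2(\R)$ whose window satisfies
\begin{equation}\label{mod}
|g|=|\W|^{-1/2}\chi_\W,
\end{equation}
where $\W\subset\R$ has finite positive measure. If $\W$ tiles the line with a set $T$ and has a spectrum $\Sigma$, then every such $g$ generates an orthonormal basis with the time-frequency shifts $T\times\Sigma$. We ask whether these two properties of $\W$ are necessary.

\medskip

Our starting point is the work of Agora, Antezana and Kolountzakis \cite{AAK}, which extends the study of the interval by Gabardo, Lai and Wang \cite{GLW}. For unions of two intervals, apart from one range of the parameters, they proved that $\chi_\W$ is the window of a basis only if $\W$ tiles. The same question for arbitrary sets of finite measure is the Fuglede--Gabor problem of Lai and Mayeli \cite{LM}.

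\medskip

Windows with a phase have been studied under the assumption of compact support. Liu and Wang \cite{LW} conjectured that such a window, with a product set of shifts, satisfies \eqref{mod} for a spectral tile $\W$. Dutkay and Lai \cite{DuL} proved this for $g\geq0$, and Debernardi Pinos and Lev \cite{DL} proved that on the line both factors of the product are periodic. For lattices, Liehr \cite{Lie} recently obtained a complete description, which extends a theorem of Liu \cite{Liu} and proves a conjecture of Han and Wang \cite{HW}:
\begin{itemize}
\item[(i)] if the time shifts of the lattice are discrete, a compactly supported window satisfies \eqref{mod} and $\W$ tiles by a lattice;
\item[(ii)] if they are dense, there is no compactly supported window.
\end{itemize}
In each one-dimensional case settled in these papers, the support of the window is a spectral tile.

\medskip

Our main result, Theorem \ref{main}, shows that this fails for sets of finite measure. Every lattice of covolume one with dense time shifts has a window satisfying \eqref{mod} for a set $\W$ that neither tiles nor is spectral. The measure of $\W$ can be any positive number. Since (i) survives for sets of finite measure (Theorem \ref{discrete}), we obtain exactly the lattices on which a Gabor basis forces tiling or spectrality (Corollary \ref{dich}). Moreover, for suitable lattices the phase of $g$ can be confined to an arbitrarily small part of $\W$ (Theorem \ref{almost}).

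\medskip

We have not been able to remove this phase altogether, and our sets are unbounded. So neither the Fuglede--Gabor problem for $g=|\W|^{-1/2}\chi_\W$ nor the Liu--Wang conjecture is decided here. What fails is their natural common generalization.

\medskip

The main tool is an estimate for windows supported on a short interval, which comes from the Carleson--Hunt theorem. It also gives a restriction on arbitrary time-frequency sets when the window is, for instance, the characteristic function of a finite union of intervals (Theorem \ref{BV}). The iteration that produces $g$ is modelled on the construction of inner functions in the ball by Aleksandrov \cite{Al} and L{\o}w \cite{Lo}. The Appendix is independent of the rest. It shows that the description of the time-frequency sets found in \cite{GLW} and \cite{AAK} for one and two intervals does not extend to three.

\section{Preliminaries}

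We write $e(x)=e^{2\pi i x}$. The letters $C$ and $c$ stand for positive absolute constants that may change from line to line. For $\la=(t,\nu)\in\R^2$ put
$$
g_\la(x)=g(x-t)e(\nu x).
$$
We call $g$ a \textbf{window for} a countable set $\La\subset\R^2$ if $\{g_\la\}_{\la\in\La}$ is an orthonormal basis of $L^2(\R)$. The first coordinates of the points of $\La$ are its \textbf{time shifts}. Define
$$
\|f\|_\La=\sup_{\|u\|_2=1}\Big(\sum_{\la\in\La}|\langle u,f_\la\rangle|^2\Big)^{1/2}.
$$
This is the norm of the synthesis operator $(a_\la)\mapsto\sum a_\la f_\la$. It does not change when $f$ is translated. Hence $\|f*\mu\|_\La\le\|\mu\|\,\|f\|_\La$ for every finite measure $\mu$.

\subsection{The Zak transform of a lattice}

Let $\La$ be a lattice of covolume one. Choose a basis $(t_1,\nu_1)$, $(t_2,\nu_2)$ with $t_1\nu_2-t_2\nu_1=1$ and $t_1\ne0$. If the time shifts are discrete, we take $t_1>0$ and $t_2=0$. Otherwise they are dense and $t_2/t_1$ is irrational. The unitary operator
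\begin{equation}\label{reduction}
f(x)\longmapsto |t_1|^{1/2}\,e(-t_1\nu_1x^2/2)\,f(t_1x)
\end{equation}
turns the shift by $(t,\nu)$ into the shift by $(t/t_1,\ t_1\nu-\nu_1t)$, up to a unimodular constant. It preserves \eqref{mod}, with $\W$ replaced by a dilate. As in \cite{Lie}, it is therefore enough to consider
$$
\La_\alpha=\{(j+\alpha k,\,k):\ j,k\in\Z\},
$$
with $\alpha=t_2/t_1$ either zero or irrational.

Let $S_\alpha$ be the Fourier multiplier with symbol $e(\alpha\xi^2/2)$. It turns the shift by $(t,\nu)$ into the shift by $(t-\alpha\nu,\nu)$, again up to a unimodular constant. For $\theta\in[0,1]^2$ set
$$
Zf(\theta)=Z_\alpha f(\theta)=\sum_{n\in\Z}(S_\alpha f)(\theta_2+n)\,e(n\theta_1).
$$
The usual properties of the Zak transform $Z_0$ (see \cite{Gro}) then take the following form.

\begin{pro}\label{zak}
The map $Z$ is unitary from $L^2(\R)$ onto $L^2([0,1]^2)$ and sends Schwartz functions to smooth functions. For each $n=(j,k)\in\Z^2$ there is a unimodular multiple $U_n$ of the shift by $(j+\alpha k,k)$ such that
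$$
Z(U_nf)(\theta)=e(n\cdot\theta)Zf(\theta),
$$
and $U_{(j,0)}$ is translation by $j$. Consequently $\|f\|_{\La_\alpha}=\|Zf\|_\infty$, and $g$ is a window for $\La_\alpha$ if and only if $|Zg|=1$ a.e.
\end{pro}

The operators $S_\alpha$ and $\partial_\alpha S_\alpha$, $0\le\alpha\le1$, are equicontinuous on the Schwartz space, and $Z_0$ maps that space continuously into $C^1([0,1]^2)$. So there is an absolute integer $r\ge1$ such that
\begin{equation}\label{smooth}
\|Z_\alpha u\|_{C^1}\le C\|u\|_{C^r},\qquad \|Z_\alpha u-Z_0u\|_\infty\le C\alpha\|u\|_{C^r}
\end{equation}
for $0\le\alpha\le1$ and all smooth $u$ supported in $[0,2]$.

\subsection{Tilings and spectra}

A set $\W$ \textbf{tiles} with $T$ if $\sum_{t\in T}\chi_\W(x-t)=1$ a.e. It is \textbf{spectral}, with \textbf{spectrum} $\Sigma$, if $\{e(sx)\}_{s\in\Sigma}$ is an orthogonal basis of $L^2(\W)$. The next lemma is an instance of a familiar argument on the support of $\widehat{\delta_\Sigma}$, where $\delta_\Sigma=\sum_{s\in\Sigma}\delta_s$ (compare \cite{K}).

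\begin{lem}\label{dense}
A dense open set $\W\subset\R$ of finite measure does not tile and is not spectral.
\end{lem}

\begin{proof}
For every $t$, the set $\W\cap(\W+t)$ is open and nonempty. So any two translates overlap in positive measure, and $\W$ does not tile.

Suppose that $\Sigma$ is a spectrum. It is uniformly discrete, because $\widehat{\chi_\W}$ has no zeros near the origin. Hence $\delta_\Sigma$ is tempered. Given $t\ne0$, choose $y\in\W$ with $y+t\in\W$. If $u$ and $v$ are smooth and supported sufficiently near $y+t$ and $y$ respectively, Parseval's identity gives
$$
\sum_{s\in\Sigma}\widehat u(s)\overline{\widehat v(s)}=|\W|\langle u,v\rangle=0.
$$
Letting $v$ run through an approximate identity at $y$, we get that $\widehat{\delta_\Sigma}$ annihilates $u(\cdot+y)$. Thus $\widehat{\delta_\Sigma}$ vanishes near every $t\neq0$. Then $\delta_\Sigma$ is a polynomial, which is absurd.
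\end{proof}

\subsection{Classical estimates}

We will use four known results.

\begin{itemize}
\item[(a)] \textbf{Carleson--Hunt theorem} (see \cite{Gra}). For compactly supported $u\in L^2(\R)$, let $\mathcal Cu(\nu)=\sup_J|\int_Ju(x)e(-\nu x)\,dx|$, the supremum being over intervals. Then $\|\mathcal Cu\|_2\le C\|u\|_2$.

\item[(b)] \textbf{Exponential sums} \cite[Chapter 2]{GK}. Let $F$ be a real $C^2$ function on $[0,M]$. If $|F''|=\eta>0$, then $|\sum_{0\le k<M}e(F(k))|\le C(M\eta^{1/2}+\eta^{-1/2})$. If $F'$ is monotone and stays at distance at least $b>0$ from $\Z$, the same sum is at most $C/b$ in modulus.

\item[(c)] \textbf{Rudin--Shapiro polynomials} \cite{R}. For each $l\ge0$ there are signs $\sigma_i=\pm1$ such that $|\sum_{0\le i<2^l}\sigma_iz^i|\le 2^{(l+1)/2}$ for $|z|=1$.

\item[(d)] \textbf{Balian--Low theorem for arbitrary sets} \cite{AFK,GOR}. If $g$ is a Schwartz function, there is no set $\La\subset\R^2$ for which $\{g_\la\}_{\la\in\La}$ is a Riesz basis of $L^2(\R)$.
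\end{itemize}

\section{Bessel bounds and thin rectangles}

In this section $\La$ is an arbitrary countable subset of $\R^2$. For $\ep>0$ let
$$
N_\La(\ep)=\sup_{t,\nu}\ \#\Big(\La\cap\big([t,t+\ep)\times[\nu,\nu+1/\ep)\big)\Big).
$$
We write $\Var(f)$ for the total mass of the distributional derivative $df$. The following lemma is a form of Montgomery's maximal large sieve \cite{M}.

\begin{lem}\label{short}
If $f$ has bounded variation and vanishes outside an interval of length $\ep$, then
$$
\|f\|_\La\le C\Var(f)\sqrt{\ep N_\La(\ep)}.
$$
\end{lem}

\begin{proof}
After a translation and a dilation, we may assume that $\ep=1$ and that the interval is $[0,1]$. Since $f=\int_{[0,1]}\chi_{[s,1]}\,df(s)$ a.e., it suffices to treat $f=\chi_I$ for an interval $I\subset[0,1]$.

Given $u\in L^2(\R)$, put $u_j=u\chi_{[j,j+2]}$. If $\la=(t,\nu)$ and $t\in[j,j+1)$, then
$$
|\langle u,f_\la\rangle|\le\mathcal Cu_j(\nu).
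$$
An integration by parts shows that $\mathcal Cu_j(\nu)\le(1+4\pi)\,\mathcal Cu_j(\nu')$ when $|\nu-\nu'|\le1$. Each unit square contains at most $N_\La(1)$ points of $\La$. Therefore, by (a),
$$
\sum_{\la\in\La}|\langle u,f_\la\rangle|^2\le CN_\La(1)\sum_j\|\mathcal Cu_j\|_2^2\le CN_\La(1)\|u\|_2^2.\qedhere
$$
\end{proof}

Fix a smooth function $\varphi\ge0$ supported in $[0,1]$ with integral one, and let $\varphi_\ep(x)=\ep^{-1}\varphi(x/\ep)$.

\begin{cor}\label{moll}
If $f$ has compact support and bounded variation, then
$$
\|f-f*\varphi_\ep\|_\La\le C\Var(f)\sqrt{\ep N_\La(\ep)}.
$$
\end{cor}

\begin{proof}
Let $H=\chi_{[0,\infty)}$. Then $f-f*\varphi_\ep=(H-H*\varphi_\ep)*df$. The function $H-H*\varphi_\ep$ is supported in $[0,\ep]$ and has variation $2$, so Lemma \ref{short} applies to it.
\end{proof}

As a first consequence, a basis with a window of bounded variation forces $\La$ to crowd along vertical segments. For comparison, a separated set always has $N_\La(\ep)=O(1/\ep)$.

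\begin{teo}\label{BV}
Let $g$ have compact support and bounded variation. If $\{g_\la\}_{\la\in\La}$ is a Riesz basis of $L^2(\R)$, then
$$
\liminf_{\ep\to0}\ \ep N_\La(\ep)>0.
$$
\end{teo}

\begin{proof}
Otherwise, by Corollary \ref{moll}, the synthesis operator of $g$ is a norm limit of the synthesis operators of functions $g*\varphi_\ep$. Invertible operators form an open set, so one of these Schwartz functions generates a Riesz basis. This contradicts (d).
\end{proof}

\section{The case of lattices}

We first state the results. Their proofs occupy the three subsections that follow.

\begin{teo}\label{main}
Let $\La\subset\R^2$ be a lattice of covolume one whose time shifts are dense in $\R$, and let $m>0$. Then there are a set $\W\subset\R$ with $|\W|=m$ and a window $g$ for $\La$ such that
\begin{itemize}
\item[(i)] $|g|=m^{-1/2}\chi_\W$;
\item[(ii)] $\W$ does not tile the line;
\item[(iii)] $\W$ is not spectral.
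\end{itemize}
\end{teo}

The remaining lattices behave in the opposite way.

\begin{teo}\label{discrete}
Let $\La$ be a lattice of covolume one whose set of time shifts is $a\Z$, $a>0$. If $g$ is a window for $\La$ and $\W=\{g\ne0\}$ has finite measure, then $|g|=a^{-1/2}\chi_\W$. Moreover, $\W$ tiles with $a\Z$ and has spectrum $a^{-1}\Z$.
\end{teo}

Together the two theorems give the following characterization.

\begin{cor}\label{dich}
For a lattice $\La\subset\R^2$ of covolume one, the following are equivalent:
\begin{itemize}
\item[(i)] the time shifts of $\La$ are discrete;
\item[(ii)] whenever a window for $\La$ satisfies \eqref{mod}, $\W$ tiles the line;
\item[(iii)] whenever a window for $\La$ satisfies \eqref{mod}, $\W$ is spectral.
\end{itemize}
\end{cor}

For suitable lattices, the window can be taken almost equal to a characteristic function.

\begin{teo}\label{almost}
For every $\ep>0$ there are an irrational number $\alpha$, a set $\W$ that neither tiles nor is spectral, and a window $g$ for $\La_\alpha$ satisfying \eqref{mod}, such that
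$$
\big|\{x:\ g(x)\ne|\W|^{-1/2}\chi_\W(x)\}\big|<\ep.
$$
\end{teo}

\begin{rem}
By Liehr's theorem \cite{Lie}, the sets in Theorems \ref{main} and \ref{almost} cannot be bounded. The phases of $g$ enter through Lemma \ref{poly}, where they localize the Zak transform. We do not know whether a lattice with dense time shifts can have a window that is exactly a multiple of a characteristic function.
\end{rem}

\subsection{Discrete time shifts}

The argument is the one used for compact support in \cite{Liu,Lie}.

\begin{proof}[Proof of Theorem \ref{discrete}]
By \eqref{reduction} we may assume that $\La=\Z^2$ and $a=1$. Since $|\W|<\infty$, the set $\W\cap(x+\Z)$ is finite for a.e.\ $x$. So, for a.e.\ $x$, the function $Z_0g(\cdot,x)$ is a trigonometric polynomial of modulus one. It must be a monomial, since otherwise its two extreme coefficients would give a nonconstant term in its squared modulus. Hence $\W$ meets a.e.\ coset of $\Z$ in exactly one point, where $|g|=1$. Thus $\W$ is a fundamental domain of $\Z$, and both assertions follow.
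\end{proof}

\subsection{Dense time shifts}

In this subsection $\alpha$ is irrational and $\La=\La_\alpha$. We call $q$ a \textbf{denominator} if $|\alpha-p/q|<q^{-2}$ for some integer $p$ coprime to $q$. There are arbitrarily large denominators, for instance those of the convergents of $\alpha$. The continuity statement in the next lemma is close to results of Oskolkov \cite{O}.

\begin{lem}\label{flat}
If $q$ is a denominator, then $N_\La(1/q)\le4$. Consequently:
\begin{itemize}
\item[(i)] there is an absolute constant $C_0$ such that $\|Z\chi_I\|_\infty\le C_0\|\chi_I\|_2$ for every interval $I$ of length $1/q$;
\item[(ii)] if $f$ has compact support and bounded variation, then $Zf$ is continuous on $[0,1]^2$.
\end{itemize}
\end{lem}

\begin{proof}
The frequencies in a rectangle of height $q$ have the form $k_0+k$ with $0\le k<q$. The corresponding time shifts differ by less than $1/q$ from the numbers $\alpha k_0+(jq+pk)/q$. The integers $jq+pk$ are distinct for distinct pairs $(j,k)$. So at most four of these time shifts lie in an interval of length $1/q$.

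Part (i) now follows from Lemma \ref{short} and Proposition \ref{zak}. By Corollary \ref{moll}, $Zf$ is the uniform limit of the smooth functions $Z(f*\varphi_{1/q})$ as $q$ runs through the denominators. This proves (ii).
\end{proof}

Next we construct polynomials with unimodular coefficients that are concentrated on a given open set.

\begin{lem}\label{poly}
There is an absolute constant $C_1$ with the following property. For every nonempty open set $O\subset(0,1)^2$ and every $\delta>0$, there is a trigonometric polynomial $P\ne0$, all of whose nonzero coefficients have modulus one, such that
$$
|P|\le C_1|O|^{-1/2}\|P\|_2\ \text{ on }[0,1]^2,\qquad |P|\le\delta\|P\|_2\ \text{ on }[0,1]^2\setminus O.
$$
\end{lem}

\begin{proof}
Choose $b>0$ and closed squares $Q_1^*,\dots,Q_K^*\subset O$ of side $3b$, with disjoint interiors, such that $9Kb^2\ge|O|/2$. Let $Q_i$ be the square of side $b$ concentric with $Q_i^*$.

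For an interval $J=[a,a+b]$ and a large integer $M$, put
$$
G_J(x)=\sum_{0\le k<M}e\Big(kx-ak-\frac{bk^2}{2M}\Big).
$$
As a function of $k$, the phase has second derivative $-b/M$, and its first derivative takes values in $x-J$. By (b), we have $|G_J|\le C\sqrt{M/b}$ everywhere, and $|G_J(x)|\le C/b$ if $\operatorname{dist}(x,J+\Z)\ge b$.

For $Q_i=J\times J'$ let $P_i(\theta)=G_J(\theta_1)G_{J'}(\theta_2)$. This polynomial has $M^2$ unimodular coefficients. It is bounded by $CM/b$ everywhere, and by $CM^{1/2}b^{-3/2}$ at the points of $[0,1]^2$ outside the interior of $Q_i^*$. Define
$$
P(\theta)=\sum_{i=1}^Ke(iM\theta_1)P_i(\theta).
$$
The summands have disjoint sets of frequencies. So the nonzero coefficients of $P$ are unimodular, and $\|P\|_2=M\sqrt K$. A point lies in the interior of at most one $Q_i^*$. Hence, on $[0,1]^2$,
$$
\frac{|P|}{\|P\|_2}\le\frac{C}{b\sqrt K}\,\chi_O+C\Big(\frac{K}{Mb^3}\Big)^{1/2}.
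$$
Since $b\sqrt K\ge(|O|/18)^{1/2}$, it is enough to take $M$ large.
\end{proof}

Fix a height $h>0$. We say that $f$ is \textbf{admissible} if it has bounded variation and $|f|=h\chi_{E(f)}$ a.e., where $E(f)$ is a finite, possibly empty, union of bounded open intervals. A sum of admissible functions with disjoint sets $E(f)$ is admissible.

The next lemma enlarges an admissible function by a definite amount while keeping its Zak transform inside the unit disk.

\begin{lem}\label{step}
Let $f$ be admissible with $\|Zf\|_\infty<1$. Then there is an admissible $u$ with $E(u)\cap E(f)=\varnothing$ such that
$$
\|Z(f+u)\|_\infty<1\qquad\text{and}\qquad\|u\|_2^2\ge c\,(1-\|f\|_2)^3.
$$
\end{lem}

\begin{proof}
By Lemma \ref{flat}, the function $\psi=1-|Zf|$ is continuous and strictly positive on $[0,1]^2$. Put
$$
\beta=1-\|f\|_2>0,\qquad O=\{\theta\in(0,1)^2:\ \psi(\theta)>\beta/2\},\qquad s=\frac{\beta^{3/2}}{4C_0C_1}.
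$$
We have $\int\psi\ge1-\|Zf\|_2=\beta$ and $\psi\le1$. Hence $|O|\ge\beta/2$. Choose $\delta>0$ with $\sqrt2\,C_0s\delta<\min\psi$. Let $P=\sum_{n\in F}a_ne(n\cdot\theta)$, with $|a_n|=1$, be the polynomial given by Lemma \ref{poly} for $O$ and $\delta$.

Since $\alpha$ is irrational, the time shifts $j+\alpha k$ with $(j,k)\in F$ are distinct. Take a denominator $q$ so large that they are more than $1/q$ apart and that $h\|P\|_2\,q^{-1/2}\le s$. With $I=(0,1/q)$, define
$$
v=h\sum_{n\in F}a_nU_n\chi_I.
$$
The summands have disjoint supports. So $v$ is admissible and $\|v\|_2=h\|P\|_2\,q^{-1/2}\le s$. Also $Zv=hP\,Z\chi_I$, and Lemma \ref{flat} gives
$$
|Zv|\le C_0\|v\|_2\,\frac{|P|}{\|P\|_2}.
$$

The norm of $v$ may be much smaller than $s$, so we repeat $v$ many times. Choose $l\ge0$ with $s/2\le2^{l/2}\|v\|_2\le s$. With the Rudin--Shapiro signs of (c), put
$$
u(x)=\sum_{0\le i<2^l}\sigma_i\,v\big(x-(i+1)L\big).
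$$
Here $L$ is an integer so large that the supports of the summands are disjoint from one another and from $E(f)$. Then $u$ is admissible and $s/2\le\|u\|_2\le s$. By Proposition \ref{zak} and (c),
$$
|Zu|=\Big|\sum_i\sigma_ie(iL\theta_1)\Big|\,|Zv|\le\sqrt2\,C_0s\,\frac{|P|}{\|P\|_2}.
$$
On $O$, the right side is at most $2C_0C_1s\beta^{-1/2}=\beta/2<\psi$. Outside $O$, it is at most $\sqrt2\,C_0s\delta<\psi$. So the continuous function $|Z(f+u)|$ is less than $1$ at every point of the closed square. Finally, $\|u\|_2^2\ge s^2/4=c\beta^3$.
\end{proof}

\begin{pro}\label{extend}
Let $f$ be admissible with $\|Zf\|_\infty<1$. Then there are a dense open set $\W\supset E(f)$ with $|\W|=h^{-2}$ and a window $g$ for $\La_\alpha$ such that $|g|=h\chi_\W$ and $g=f$ on $E(f)$.
\end{pro}

\begin{proof}
Let $J_1,J_2,\dots$ be the bounded open intervals with rational endpoints. Starting from $f_0=f$, we define admissible functions $f_n$ with $\|Zf_n\|_\infty<1$.

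Suppose that $f_{n-1}$ has been defined. If $E(f_{n-1})$ meets $J_n$, let $f_n'=f_{n-1}$. Otherwise let $f_n'=f_{n-1}+h\chi_I$, where $I\subset J_n$ is an open interval of length $1/q$. By Lemma \ref{flat}, we have $\|Zf_n'\|_\infty<1$ if the denominator $q$ is large enough. Apply Lemma \ref{step} to $f_n'$ to obtain a function $u_n$, and set $f_n=f_n'+u_n$.

All the pieces added have disjoint supports, and $\|f_n\|_2\le\|Zf_n\|_\infty<1$. Hence $f_n$ converges in $L^2$ to a function $g$ with $|g|=h\chi_\W$, where $\W=\bigcup_nE(f_n)$. This set is open and meets every $J_n$, and $g=f$ on $E(f)$.

A subsequence of $Zf_n$ converges a.e., so $|Zg|\le1$ a.e. On the other hand, $\|f_n'\|_2\le\|g\|_2\le1$, and therefore
$$
1\ge\sum_n\|u_n\|_2^2\ge c\sum_n(1-\|f_n'\|_2)^3\ge c\sum_n(1-\|g\|_2)^3.
$$
This forces $\|g\|_2=1$. It follows that $|\W|=h^{-2}$ and that $|Zg|=1$ a.e. By Proposition \ref{zak}, $g$ is a window for $\La_\alpha$.
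\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{reduction}, it is enough to treat $\La_\alpha$ with $\alpha$ irrational and $m$ arbitrary. Apply Proposition \ref{extend} with $f=0$ and $h=m^{-1/2}$. The resulting set is open and dense, so (ii) and (iii) follow from Lemma \ref{dense}.
\end{proof}

\subsection{Windows that are almost characteristic functions}

To prove Theorem \ref{almost} we apply Proposition \ref{extend} to a characteristic function whose Zak transform is nearly flat. We obtain one by rounding a smooth function at random.

\begin{lem}\label{round}
For every $0<\ep<1$ there are an irrational $\alpha$ and a finite union of open intervals $E\subset[0,1]$ such that $|E|\ge1-\ep$ and $\|Z_\alpha\chi_E\|_\infty\le1+3\ep$.
\end{lem}

\begin{proof}
Let $q$ be a large integer, and let $\alpha$ have the continued fraction expansion $[0;q,q^2,1,1,\dots]$. Then $0<\alpha<1/q$, and both $q$ and $q'=q^3+1$ are denominators. With $r$ as in \eqref{smooth}, put $\delta=q^{-1/(2r)}$.

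Choose a smooth function $0\le\rho\le1$ supported in $[0,1]$ and equal to $1$ on $[\delta,1-\delta]$, with $\Var(\rho)=2$ and $\|\rho\|_{C^r}\le C\delta^{-r}$. Since $|Z_0\rho|\le1$, the estimate \eqref{smooth} gives
$$
\|Z\rho\|_\infty\le1+Cq^{-1/2}.
$$

For $0\le i<q$, let $I_i=(i/q,(i+1)/q)$ and $p_i=\rho(i/q)$. Let $\xi_i\in\{0,1\}$ be independent random variables with means $p_i$, and let $E$ be the union of those $I_i$ with $\xi_i=1$. Then $|E|\ge1-2\delta-2/q$, which is at least $1-\ep$ for large $q$. Almost everywhere,
$$
\chi_E=\rho+\sum_i(p_i-\rho)\chi_{I_i}+w,\qquad\text{where }\ w=\sum_i(\xi_i-p_i)\chi_{I_i}.
$$
The variations of the functions $(p_i-\rho)\chi_{I_i}$ add up to at most $2\Var(\rho)$. By Lemmas \ref{short} and \ref{flat}, the Zak transform of their sum is bounded by $Cq^{-1/2}$. Next put $\widetilde w=w*\varphi_{1/q'}$. Since $\Var(w)\le2q$, Corollary \ref{moll} gives
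$$
\|Z(w-\widetilde w)\|_\infty\le Cq/\sqrt{q'}\le Cq^{-1/2}.
$$

It remains to bound $Z\widetilde w$. For a fixed $\theta$,
$$
Z\widetilde w(\theta)=\sum_i(\xi_i-p_i)\,Z(\chi_{I_i}*\varphi_{1/q'})(\theta)
$$
is a sum of independent variables of mean zero. Each is bounded by $C_0q^{-1/2}$, and all but $C\delta q$ of them vanish. By Hoeffding's inequality,
$$
\mathbb P\big(|Z\widetilde w(\theta)|>\ep\big)\le4\exp(-c\ep^2/\delta).
$$
By \eqref{smooth}, $Z\widetilde w$ has Lipschitz constant at most $C(q')^r$ for every outcome. So there is a fixed grid of at most $C(q')^{2r}\ep^{-2}$ points such that $|Z\widetilde w|\le\ep$ on the grid implies $\|Z\widetilde w\|_\infty\le2\ep$. The size of the grid is polynomial in $q$, while $1/\delta$ is a positive power of $q$. Hence, for large $q$, some outcome satisfies $\|Z\widetilde w\|_\infty\le2\ep$. For that outcome,
$$
\|Z\chi_E\|_\infty\le1+2\ep+Cq^{-1/2}\le1+3\ep.\qedhere
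$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{almost}]
Take $\alpha$ and $E$ from Lemma \ref{round}, and let $h=(1+4\ep)^{-1}$. Then $f=h\chi_E$ is admissible and $\|Zf\|_\infty<1$. Proposition \ref{extend} gives a dense open set $\W$ and a window $g$ satisfying \eqref{mod}, with $g=h=|\W|^{-1/2}$ on $E$. Moreover,
$$
|\W\setminus E|\le(1+4\ep)^2-(1-\ep)<25\ep.
$$
By Lemma \ref{dense}, $\W$ neither tiles nor is spectral. Since $\ep$ is arbitrary, the theorem follows.
\end{proof}

\appendix
\section{Appendix}
\subsection*{A non-standard basis for a union of three intervals}

A set $\La=\bigcup_{t\in T}\{t\}\times\La_t$ is \textbf{standard} for $\W$ if $\W$ tiles with $T$ and every $\La_t$ is a spectrum of $\W$. For an interval \cite{GLW}, and for the unions of two intervals treated in \cite{AAK}, every Gabor orthonormal basis is standard. For the square, \cite{GLW} gives bases with overlapping time shifts. The following example carries that mechanism to the line.

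\begin{pro}
Let $\W=[0,1)\cup[2,6)\cup[7,8)$ and $\Sigma_k=\frac k3+\frac12\Z$. Then $6^{-1/2}\chi_\W$ is a window for
$$
\La=\big((6\Z+3)\times\Sigma_0\big)\ \cup\ \big(6\Z\times(\Sigma_1\cup\Sigma_2)\big).
$$
The time shifts of $\W$ cover the line twice, so $\La$ is not standard.
\end{pro}

\begin{proof}
The set $\W$ is a fundamental domain of $6\Z$, and $\frac16\Z$ is the disjoint union of $\Sigma_0$, $\Sigma_1$ and $\Sigma_2$. So $6\Z\times\frac16\Z$ gives an orthonormal basis. The family indexed by $(6\Z+3)\times\Sigma_0$ is, up to unimodular constants, a translate of the one indexed by $6\Z\times\Sigma_0$. Hence it is orthonormal, and it suffices to prove that these two families have the same closed span.

Write $\W=B\cup(B+3)$, where $B=[0,1)\cup[2,3)\cup[4,5)$ tiles with $3\Z$. Let $V_t$ be the space of functions $p\chi_{B+t}$ with $p$ locally square integrable and $2$-periodic. For a fixed $t$, the functions $e(\nu x)\chi_{\W+t}$ with $\nu\in\Sigma_0$ span the space of all $p\chi_{\W+t}$. Modulo $2$, the sets $B+t$ and $B+t+3$ reduce to the complementary intervals $[t,t+1)$ and $[t+1,t+2)$. So this span is $V_t\oplus V_{t+3}$. Summing over $t\in6\Z$ or over $t\in6\Z+3$ gives the same space $\bigoplus_{t\in3\Z}V_t$.
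\end{proof}

\end{document}
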